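# A Short Proof of Spin$^c$ Rigidity for Kähler Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goette and Semmelmann proved that Kähler metrics of non-negative Ricci curvature are extremal for scalar curvature under area-nonincreasing spin maps of non-zero spin$^c$ degree. If the Ricci curvature is positive, equality forces the domain to split. This note gives a short proof of both statements. In the equality case, the differentials of pulled-back holomorphic functions annihilate a parallel spinor. This makes the map harmonic, and Bochner's formula then makes it totally geodesic.

## 0. Introduction

Index theory limits how positive the scalar curvature of a compact manifold can be. A Dirac operator of non-zero index has a kernel, and the Bochner–Weitzenböck–Lichnerowicz formula (BLW-formula) excludes a kernel when the scalar curvature dominates the twisting curvature ([H], [LM]).

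If the twisting bundle is pulled back from a model space, this reasoning gives comparison theorems. Gromov asked for metrics whose scalar curvature cannot be raised everywhere without shrinking some area ([G]). Llarull showed that round spheres have this property ([L]), and Min-Oo treated Hermitian symmetric spaces ([M]). Goette and Semmelmann then found large families of Kähler examples ([GS]).

To state their result, let $f\colon (N,\bar g)\to(M,g)$ be a smooth map from a compact oriented manifold to a Kähler manifold. All manifolds are without boundary. The map $f$ is *area-nonincreasing* if $|f_*v\wedge f_*w|\le|v\wedge w|$ for all $v,w\in T_pN$ and all $p$. It is a *spin map* if $w_2(N)=f^*w_2(M)$. Its *spin$^c$ degree* is
$$\bigl(\hat A(N)\,e^{f^*c_1(M)/2}\bigr)[N].$$

**0.1. Theorem** ([GS], Theorem 0.1). *Let $M$ be a compact, connected Kähler manifold of complex dimension $n$ with $\operatorname{Ric}_M\ge0$, and let $N$ be a compact, connected, oriented Riemannian manifold. Denote their scalar curvatures by $\kappa$ and $\bar\kappa$. Let $f\colon N\to M$ be an area-nonincreasing spin map of non-zero spin$^c$ degree.*

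1. *If $\bar\kappa\ge\kappa\circ f$, then $\bar\kappa=\kappa\circ f$. In particular, $\bar\kappa>\kappa\circ f$ cannot hold everywhere.*
2. *If $\bar\kappa\ge\kappa\circ f$, $\operatorname{Ric}_M>0$ and $n\ge2$, then $N$ is a Riemannian product $M\times F$ and $f$ is the projection to $M$. The factor $F$ is spin and carries a non-zero parallel untwisted spinor.*

The hypothesis $n\ge2$ appears in the rigidity theorem in section 2 of [GS], though not in the introduction there. Without it, statement (2) is false, see Example 2.3.

The original proof of (2) begins with a variational description of a norm on two-forms. It then splits the universal cover of $N$ by Moroianu's classification of manifolds with parallel spin$^c$ spinors ([Mo]). The map $f$ is shown to descend to the Kähler factor and to be holomorphic there, so that its fibres are minimal. O'Neill's formulas and a comparison of Ricci tensors give a second splitting, and the two splittings are finally combined.

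Riedler and Tony recently proved product rigidity for targets with non-negative curvature operator ([RT]), a hypothesis not available here. They also combine minimal fibres with a comparison of Ricci tensors. They obtain minimality by differentiating a Clifford relation for a parallel spinor and studying representations associated with the curvature operator. Cecchini, Hirsch and Zeidler analyse a related spin$^c$ equality case, which leads to Kähler–Einstein metrics ([CHZ]).

Our proof of (1) is the argument of [H] and [GS], written as one sum of non-negative terms. For (2), we keep the strategy of [GS] and [RT] of combining minimality with Ricci curvature, but both ingredients are read off directly from the parallel spinor $\psi$. The key observation is that
$$d(z\circ f)\cdot\psi=0$$
for each local holomorphic function $z$ on $M$. One application of the Dirac operator shows that $f$ is harmonic. The standard contracted curvature identity shows that $\operatorname{Ric}_N$ vanishes on $\ker df$. These two facts cancel every term of Bochner's formula except $|\nabla df|^2$.

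Thus we need no norm on two-forms, no classification of parallel spinors, no universal cover, and no complex structure on any factor of $N$. Apart from the index theorem, we quote three classical curvature identities and Kobayashi's theorem that $M$ is simply connected.

In Section 1, we fix conventions and prove (1). Section 2 contains the proof of (2). In Section 3, we deduce the version for the $\hat A$-degree on projective spaces and quadrics.

## 1. Scalar Curvature and Spin$^c$ Dirac Operators

In this section, we write the curvature term of the BLW-formula as a sum of non-negative operators. The estimate and its equality conditions follow together. We assume the hypotheses of Theorem 0.1.

Let $\rho=\operatorname{Ric}_M(J\,\cdot\,,\cdot\,)$ be the Ricci form. The line bundle $L=f^*\Lambda^nT^{1,0}M$, with the pulled-back Levi-Civita connection, has curvature $\Omega=-if^*\rho$. As $f$ is a spin map, $L$ is the determinant line bundle of a spin$^c$ structure on $N$. Let $\mathcal S$ be its spinor bundle and $D$ its Dirac operator.

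We identify vectors and covectors on $N$, and $e_k$ denotes a local orthonormal frame. Clifford multiplication satisfies $v\cdot v=-|v|^2$, and $e_k\wedge e_l$ acts as $e_k\cdot e_l$ for $k\ne l$.

The spin$^c$ degree is non-zero, so $\dim N$ is even, and by the Atiyah–Singer theorem this degree is the index of $D$ ([LM], Theorem D.15). The BLW-formula ([LM], Theorem D.12) reads
$$D^2=\nabla^*\nabla+\frac{\bar\kappa}4+\frac12\,\Omega\,\cdot\;.\tag{1.1}$$
We also recall that a parallel spinor $\psi\in\Gamma(\mathcal S)$ satisfies
$$\operatorname{Ric}_N(X)\cdot\psi=(\iota_X\Omega)\cdot\psi\qquad\text{for all }X\in TN.\tag{1.2}$$
This is the equation $\sum_ke_k\cdot R^{\mathcal S}(e_k,X)\psi=0$, simplified by the first Bianchi identity ([Mo], Lemma 3.1).

Fix $p\in N$. Choose an orthonormal basis $v_1,Jv_1,\dots,v_n,Jv_n$ of $T_{f(p)}M$ consisting of Ricci eigenvectors, with dual basis $\xi_1,\eta_1,\dots,\xi_n,\eta_n$. Then
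$$\rho=\sum_{j=1}^n\lambda_j\,\xi_j\wedge\eta_j,\qquad\kappa=2\sum_{j=1}^n\lambda_j,\qquad\lambda_j\ge0.$$
Put $a_j=f^*\xi_j$ and $b_j=f^*\eta_j$, and let $B_j$ be Clifford multiplication by $i\,a_j\wedge b_j$ on $\mathcal S_p$. Since $a_j\wedge b_j$ is decomposable, $B_j$ is Hermitian and
$$B_j^2=|a_j\wedge b_j|^2.\tag{1.3}$$

Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $f^*\colon T^*_{f(p)}M\to T_p^*N$. Up to zeros, they are those of $df$, so $f$ being area-nonincreasing means $\mu_1\mu_2\le1$. Hence $|a_j\wedge b_j|\le1$ and $1-B_j\ge0$. Formula (1.1) becomes
$$D^2=\nabla^*\nabla+\frac{\bar\kappa-\kappa\circ f}4+\frac12\sum_{j=1}^n\lambda_j(1-B_j).\tag{1.4}$$
The last term equals $\frac14\kappa\circ f+\frac12\Omega\,\cdot$, so it is smooth and independent of the chosen bases.

**1.1. Proposition.** *If $\bar\kappa\ge\kappa\circ f$, then $\bar\kappa=\kappa\circ f$, and $\mathcal S$ has a parallel section $\psi\neq0$. At each point, $B_j\psi=\psi$ whenever $\lambda_j>0$.*

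*Proof.* The index of $D$ is non-zero, so $D\psi=0$ for some $\psi\ne0$. By (1.4),
$$0=\int_N\Bigl(|\nabla\psi|^2+\frac{\bar\kappa-\kappa\circ f}4\,|\psi|^2+\frac12\sum_j\lambda_j\bigl\langle(1-B_j)\psi,\psi\bigr\rangle\Bigr).$$
Every summand is non-negative, and therefore vanishes at every point. So $\psi$ is parallel, hence nowhere zero, and $\bar\kappa=\kappa\circ f$. Finally, $\langle(1-B_j)\psi,\psi\rangle=0$ implies $B_j\psi=\psi$, because $1-B_j\ge0$. $\square$

This proves Theorem 0.1 (1).

## 2. Rigidity of Ricci-positive Kähler Metrics

We now show that in the equality case, $f$ is a harmonic Riemannian submersion whose differential is parallel.

Recall that $f$ is *harmonic* if its tension field $\tau=\operatorname{tr}\nabla df$ vanishes. With $\Delta=\operatorname{tr}\nabla d$, a harmonic map satisfies the Bochner formula of Eells and Sampson ([ES]):
$$\tfrac12\Delta|df|^2=|\nabla df|^2+\sum_k\bigl\langle f_*\operatorname{Ric}_N(e_k),f_*e_k\bigr\rangle-\sum_{k,l}\bigl\langle R^M(f_*e_k,f_*e_l)f_*e_l,f_*e_k\bigr\rangle.\tag{2.1}$$
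Here $\langle R^M(v,w)w,v\rangle$ is the sectional curvature for orthonormal $v,w$. We also use Kobayashi's theorem that a compact, connected Kähler manifold of positive Ricci curvature is simply connected ([K]).

The assumption $n\ge2$ enters only through the following lemma.

**2.1. Lemma.** *Let $A\colon E\to E'$ be a linear map of Euclidean spaces whose two largest singular values satisfy $\mu_1\mu_2\le1$. Suppose that $E$ is the orthogonal sum of $n\ge2$ planes, on each of which $A$ preserves area. Then $A$ is an isometric embedding.*

*Proof.* Let $\zeta$ be an eigenvector of $A^*A$ for $\mu_1^2$. Each of the planes has an orthonormal basis $\xi,\eta$ with $\eta\perp\zeta$. Then $|A\xi|\le\mu_1$ and $|A\eta|\le\mu_2$, so
$$1=|A\xi\wedge A\eta|\le|A\xi|\,|A\eta|\le\mu_1\mu_2\le1.$$
Thus $|A\xi|=\mu_1$, $|A\eta|=\mu_2$ and $\mu_1\mu_2=1$. Two of the planes provide two orthogonal unit vectors stretched by $\mu_1$, so $\mu_1=\mu_2=1$. Now $A^*A\le1$ and $\operatorname{tr}A^*A=2n$, which gives $A^*A=1$. $\square$

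**2.2. Theorem.** *Under the hypotheses of Theorem 0.1, let $\operatorname{Ric}_M>0$, $n\ge2$ and $\bar\kappa\ge\kappa\circ f$. Then $f$ is the projection of a Riemannian product $N=M\times F$, and $F$ has a non-zero parallel untwisted spinor.*

*Proof.* Take $\psi$ from Proposition 1.1. All $\lambda_j$ are positive, so $B_j\psi=\psi$ for all $j$, and (1.3) gives $|a_j\wedge b_j|=1$. By Lemma 2.1, $f^*$ is an isometric embedding at each point. In other words, $f$ is a Riemannian submersion.

*The map $f$ is harmonic.* The covectors $a_j,b_j$ are now orthonormal. Multiplying $i\,a_j\cdot b_j\cdot\psi=\psi$ by $a_j$, we get $(a_j+ib_j)\cdot\psi=0$. The forms $\xi_j+i\eta_j$ span the $(1,0)$-forms at $f(p)$. Hence, if $z$ is a local holomorphic function on $M$ and $u=z\circ f$, then $du\cdot\psi=0$ wherever $u$ is defined. Since $\psi$ is parallel and the Hessian of $u$ is symmetric,
$$0=D(du\cdot\psi)=\sum_{k,l}\nabla du(e_k,e_l)\,e_k\cdot e_l\cdot\psi=-(\Delta u)\,\psi.$$
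So $\Delta u=0$. For a Riemannian submersion, the chain rule gives
$$\Delta u=(\Delta z)\circ f+dz(\tau).$$
Holomorphic functions on a Kähler manifold are harmonic, so $dz(\tau)=0$. Letting $z$ run through a system of holomorphic coordinates, we find $\tau=0$.

*The differential $df$ is parallel.* If $X\in\ker df$, then $\iota_X\Omega=0$, so $\operatorname{Ric}_N(X)\cdot\psi=0$ by (1.2). Non-zero real vectors act invertibly on spinors, and thus $\operatorname{Ric}_N(X)=0$.

The first sum in (2.1) is the trace of $\operatorname{Ric}_N$ over $(\ker df)^\perp$, which is therefore the full trace $\bar\kappa$. The second sum is $\kappa\circ f$, and $|df|^2=2n$ is constant. So (2.1) reads
$$0=|\nabla df|^2+\bar\kappa-\kappa\circ f=|\nabla df|^2.$$

*The manifold $N$ splits* (compare [V]). As $\nabla df=0$, the distributions $\mathcal V=\ker df$ and $\mathcal H=\mathcal V^\perp$ are parallel, hence integrable. Since $N$ is compact, $f$ is a fibre bundle, and $\mathcal H$ is a flat connection on it. The base is simply connected by Kobayashi's theorem. Parallel transport from a fibre $F=f^{-1}(q)$ therefore identifies $N$ with $M\times F$. Under this identification, $f$ is the projection, and $\mathcal H$ and $\mathcal V$ are tangent to the two factors.

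On $\mathcal H$, the metric is $f^*g$. Let $X$ be a vector field on $M$, and let $U,W$ be vector fields on $F$, all regarded as fields on the product. Then $X$ commutes with $U$ and $W$, and $\mathcal H$ is parallel, so
$$X\,\bar g(U,W)=\bar g(\nabla_UX,W)+\bar g(U,\nabla_WX)=0.$$
Thus $\bar g$ is a product metric.

*The fibre has a parallel spinor.* Along $F$, the bundles $L$ and $\mathcal H\cong f^*TM$ are trivial, with trivial connections. The spin$^c$ structure of $N$ therefore induces a spin structure on $F$. As a bundle with connection, $\mathcal S|_F$ is a sum of $2^n$ copies of the untwisted spinor bundle of $F$. Each component of $\psi|_F$ is parallel, and at least one is non-zero. $\square$

This completes the proof of Theorem 0.1.

**2.3. Example.** Let $M=N$ be the round two-sphere, and let $f$ rotate the circle at height $h$ through the angle $h$. Then $f$ preserves area, has spin$^c$ degree $1$, and satisfies $\bar\kappa=\kappa\circ f$. It is not an isometry, so Theorem 2.2 fails for $n=1$.

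If $n=1$ and $f$ is also $1$-Lipschitz, then $|a_1\wedge b_1|=1$ already forces $a_1,b_1$ to be orthonormal. In that case, the proof above applies unchanged.

**2.4. Remark.** Maps that pull back local holomorphic functions to harmonic functions are known as pseudo harmonic morphisms ([LoM]). The role of $\psi$ in the harmonicity step is to give $f$ this property without any complex structure on $N$.

## 3. Projective Spaces and Quadrics

For completeness, we derive the second theorem of [GS] from Theorem 0.1. The reduction is their Hilbert polynomial argument. The *$\hat A$-degree* of $f$ is $(\hat A(N)\,f^*v)[N]$, where $v$ is the positive generator of $H^{2n}(M,\mathbb Z)$.

**3.1. Corollary.** *If the complex manifold $M$ is $\mathbb CP^n$ or the smooth quadric $Q^n\subset\mathbb CP^{n+1}$, then Theorem 0.1 holds with the $\hat A$-degree in place of the spin$^c$ degree.*

*Proof.* We may assume $\bar\kappa\ge\kappa\circ f$, and it suffices to show that the spin$^c$ degree is non-zero. Write $c_1(M)=rx$, where $x$ is the hyperplane class and $r=n+1$ or $r=n$, respectively. The polynomial
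$$P(k)=\bigl(\hat A(N)\,e^{kf^*x/2}\bigr)[N]$$
has degree exactly $n$, because the $\hat A$-degree and $x^n$ are non-zero. It also satisfies $P(-k)=\pm P(k)$. It cannot vanish at all the $r+1>n$ points $r,r-2,\dots,-r$. So $P(k)\ne0$ for some $k\equiv r\pmod 2$ with $0\le k\le r$.

Put $t=k/r$. There is a spin$^c$ structure on $N$ whose determinant line bundle has Chern class $kf^*x$ and a connection of curvature $-itf^*\rho$. Its Dirac operator has index $P(k)$ and satisfies (1.4), with $\kappa$ and $\lambda_j$ multiplied by $t$. Since $\bar\kappa\ge t\,\kappa\circ f$, the proof of Proposition 1.1 gives $\bar\kappa=t\,\kappa\circ f$. Hence $(1-t)\,\kappa\circ f\le0$.

Now $f$ is onto, since its $\hat A$-degree is non-zero. Also $\kappa$ is positive somewhere, since $\operatorname{Ric}_M\ge0$ and $c_1(M)\neq0$ in real cohomology. Therefore $t=1$, and the spin$^c$ degree $P(r)$ is non-zero. $\square$

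## References

[CHZ] S. Cecchini, S. Hirsch, R. Zeidler, *Stable 2-systoles, scalar curvature and spin$^c$ comass bounds*, arXiv:2604.25900.

[ES] J. Eells, J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964), 109–160.

[GS] S. Goette, U. Semmelmann, *Spin$^c$ structures and scalar curvature estimates*, Ann. Global Anal. Geom. 20 (2001), 301–324. We refer to the version arXiv:math/9905089.

[G] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, in: Functional Analysis on the Eve of the 21st Century, Vol. II, Progr. Math. 132 (1996), 1–213.

[H] N. Hitchin, *Harmonic spinors*, Adv. in Math. 14 (1974), 1–55.

[K] S. Kobayashi, *On compact Kähler manifolds with positive definite Ricci tensor*, Ann. of Math. 74 (1961), 570–574.

[LM] H. B. Lawson, M.-L. Michelsohn, *Spin Geometry*, Princeton Univ. Press (1989).

[L] M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998), 55–71.

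[LoM] E. Loubeau, X. Mo, *The geometry of pseudo harmonic morphisms*, Beiträge Algebra Geom. 45 (2004), 87–102.

[M] M. Min-Oo, *Scalar curvature rigidity of certain symmetric spaces*, in: Geometry, Topology and Dynamics, CRM Proc. Lecture Notes 15 (1998), 127–136.

[Mo] A. Moroianu, *Parallel and Killing spinors on Spin$^c$ manifolds*, Commun. Math. Phys. 187 (1997), 417–427.

[RT] O. Riedler, T. Tony, *Scalar-rigid submersions are Riemannian products*, arXiv:2601.14117.

[V] J. Vilms, *Totally geodesic maps*, J. Differential Geom. 4 (1970), 73–79.
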